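# A short proof of the Dirichlet-to-Neumann theorem for even-dimensional Poincaré–Einstein manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blitz, Gover, Kopiński and Waldron proved that the Dirichlet-to-Neumann tensor of an even-dimensional Poincaré–Einstein manifold is given by a tractor formula, and that it is the only natural conformal hypersurface invariant of its type. We deduce this from one elementary lemma, proved by a dilation and a reflection, and one linearization at the Euclidean metric.

## 1. The theorem

Let $M$ be a compact manifold with boundary $\Sigma$, of even dimension $d\ge 6$. Put
$$n=d-1,\qquad \ell=d-5 .$$
Both numbers are odd. A metric $g^+$ on the interior is *Poincaré–Einstein* (PE) if $\mathrm{Ric}(g^+)=-ng^+$ and $g=s^2g^+$ extends to a smooth metric on $M$ for each defining function $s$. We call such a $g$ a *PE compactification*.

We write $\bar g$ for the induced metric, $\nu$ for the inward unit normal and $H=\frac1n\operatorname{tr}_{\bar g}\nabla\nu$ for the mean curvature. The symbol $\mathring\top$ denotes the tangential trace-free part along $\Sigma$. Indices $i,j,k$ are tangential, and bars mark objects intrinsic to $\Sigma$. The Weyl and Schouten tensors are $W$ and $P$. The Cotton and Bach tensors are
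$$C_{abc}=\nabla_aP_{bc}-\nabla_bP_{ac},\qquad B_{ab}=\nabla^cC_{cab}+P^{cd}W_{acbd}.$$

### The Dirichlet-to-Neumann tensor

Each $\bar g$ in the boundary conformal class is induced by a *geodesic* compactification, equal near $\Sigma$ to $r^2g^+=dr^2+h(r)$ [GL]. Its Fefferman–Graham expansion [FG, Gr] is
$$h(r)=\bar g+r^2h_2+r^4h_4+\dots+r^{n-1}h_{n-1}+\frac{r^n}{n!}\,\mathrm{DN}+O(r^{n+1}),\qquad \operatorname{tr}_{\bar g}\mathrm{DN}=0. \tag{1}$$
This defines $\mathrm{DN}$. We recall the derivation. The tangential Einstein equation is
$$rh''+(1-n)h'-(\operatorname{tr}_hh')h-rh'h^{-1}h'+\tfrac r2(\operatorname{tr}_hh')h'-2r\,\mathrm{Ric}(h)=0 .$$
If $j\le n$ is odd and $h$ has no odd terms below order $j$, the coefficient of $r^{j-1}$ gives $(j-n)h_j=(\operatorname{tr}_{\bar g}h_j)\bar g$. So $h_j$ is trace-free, and it vanishes if $j<n$.

### Natural tensors

A *boundary chart* is a chart $(x^0,\dots,x^n)$ with $x^0\ge0$ and $\Sigma=\{x^0=0\}$. A *natural tensor* of rank $p$ assigns to every metric $g$ on a $d$-manifold with boundary a covariant $p$-tensor $T(g)$ on $\Sigma$. Its components must be given, in all boundary charts, by the same polynomials in the derivatives of the $g_{ab}$, with coefficients depending smoothly on the $g_{ab}$.

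The invariants in [BGKW] are contractions of the metric and of covariant derivatives of the curvature and of $s/|ds|_g$. Taking $s=x^0$ shows that they are natural in our sense. As in [BGKW], formulas may not use an orientation.

- $T$ has *weight* $w$ if $T(\lambda^2g)=\lambda^wT(g)$ for all constants $\lambda>0$.
- Such a $T$ is a *PE invariant* if $T(\Omega^2g)=(\Omega|_\Sigma)^wT(g)$ for all PE compactifications $g$ and all smooth $\Omega>0$.
- The *transverse order* of $T$ is the least $k$ such that $T(g+s^{k+1}u)=T(g)$ for all $g$ and $u$.

Let $\mathcal N$ be the space of natural symmetric trace-free $2$-tensors of weight $3-d$. It contains
$$E=\mathring\top\big(\nu^{a_1}\cdots\nu^{a_\ell}\nabla_{a_1}\cdots\nabla_{a_\ell}B\big).$$

### Statement

Let $\mathcal W$ be the $W$-tractor. Put $\delta=\delta_R$ if $d=6$, and $\delta=\delta_{\frac{d-6}2,\frac{d-4}2}$ if $d\ge8$. Section 3 recalls these objects and the map $\bar q^*$, and computes the leading coefficient $\kappa\neq0$ of $\delta$. The following is [BGKW, Theorem 1.2], with explicit constants.

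**Theorem.**

1. *The tensor $F=\bar q^*\mathring\top\delta\mathcal W$ is a PE invariant in $\mathcal N$. For every PE compactification,*
$$F=-\frac{\kappa}{2(d-2)(d-4)}\,\mathrm{DN}.$$
2. *$F$ has transverse order $d-1$, and $F-\frac{\kappa}{d-4}E$ has transverse order at most $d-2$.*
3. *On PE compactifications, every PE invariant $T\in\mathcal N$ is a universal constant multiple of $F$. The constant is nonzero exactly when $T$ has transverse order $d-1$.*
4. *If $d=6$, then for every PE compactification*
$$2F_{ij}=\mathring\top\big((\nabla_\nu+2H)B\big)_{ij}-4\bar C_{k(ij)}\bar\nabla^kH .$$
5. *Along a smooth path of PE metrics with boundary representatives $\bar g_t$, the renormalized volume $V$ satisfies*
$$\frac{dV}{dt}=-\frac1{4\,n!}\int_\Sigma\langle \mathrm{DN},\partial_t\bar g\rangle\,dv_{\bar g}.$$
*Hence its gradient is a nonzero constant multiple of $F$.*

The right side of part 4 is the tensor $\mathring{\mathrm{VI}}{}^{\mathrm{DN}}$ of [BGKW, Theorem 1.1], so that theorem also follows. The factor $2=d-4$ disappears under the other customary normalization of $\mathcal W$.

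### Previous work and what is new

Anderson [An] treated the four-dimensional analogue. The formula in part 5 is due to Anderson [An], de Haro–Skenderis–Solodukhin [HSS] and Albin [Al], and we reprove it for completeness.

The only earlier proof of parts 1–4 that I know is in [BGKW]. It uses:

- a generating set for hypersurface invariants [B2];
- the existence of conformal fundamental forms and their vanishing on PE manifolds [B1, BGW];
- the existence of $T$-curvatures and of scales in which they vanish [GP2];
- a further vanishing theorem for odd $T$-curvatures in the geodesic scale;
- a descent on transverse order through the Gauss, Codazzi and Bianchi identities;
- for $d=6$, the conformal variation of a 24-term ansatz.

What is new here is the proof, in which the lemma of Section 2 replaces all of these. It also shows that parts 1–3 hold for every operator with properties (D1) and (D2) below. Beyond the normal form (1), we import only standard tractor calculus and the definition of the operator $\delta$ named in the statement. No result of [BGKW] is used.

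Counting derivatives by scaling and then using orthogonal invariance is a classical method [ABP]; see [GK] for submanifolds. Parity arguments based on (1) are also classical [Gr]. Oddness of the weight is already used in [BGKW], and a remark there suggests the Fefferman–Graham coefficients as another route to one of its vanishing theorems.

## 2. The lemma

Let $T$ be natural of rank $p$ and weight $w$. Then **every monomial of $T$ contains exactly $m=p-w$ derivatives**. We call $m$ the *degree* of $T$.

To see this, compute $T(\lambda^2g)$ in the chart $y=\lambda x$. There $\lambda^2g$ has components $g_{ab}(y/\lambda)$, so a monomial with $j$ derivatives is multiplied by $\lambda^{-j}$. The components of the tensor are multiplied by $\lambda^{w-p}$, so only $j=p-w$ occurs. In particular, elements of $\mathcal N$ have degree $n$.

**Lemma.**

(a) *There is a linear functional $c:\mathcal N\to\mathbb R$ such that*
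$$T\Big(g+\frac{s^n}{n!}u\Big)=T(g)+c(T)\,\mathring\top u$$
*for every metric $g$, symmetric $2$-tensor $u$, and defining function $s$ with $|ds|_g=1$ on $\Sigma$. Thus $T$ has transverse order $n$ if $c(T)\ne0$, and less than $n$ otherwise.*

(b) *Let $g$ be a geodesic PE compactification. Every natural tensor of odd weight and degree less than $n$ vanishes on $g$. Every $T\in\mathcal N$ satisfies $T(g)=c(T)\,\mathrm{DN}$.*

*Proof.* (a) At a point of $\Sigma$, take a boundary chart with $x^0=s$ in which $(g_{ab})$ is the identity at that point. Among the derivatives of order at most $n$ at the point, the perturbation changes only $\partial_0^ng_{ab}$, and it changes this by $u_{ab}$. A monomial of degree $n$ containing this derivative contains no other. So $T$ changes by $L(u)$ for a universal linear map
$$L:\ S^2\mathbb R^{n+1}=S^2_0\mathbb R^n\oplus\mathbb R^n\oplus\mathbb R\oplus\mathbb R\longrightarrow S^2_0\mathbb R^n .$$
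Orthogonal changes of $x^1,\dots,x^n$ show that $L$ is $O(n)$-equivariant. The module $S_0^2\mathbb R^n$ is absolutely irreducible and occurs once in the domain. By Schur's lemma, $L$ is a multiple of $\mathring\top$.

(b) Let $g_0=dr^2+\bar g+r^2h_2+\dots+r^{n-1}h_{n-1}$, which is a metric near $\Sigma$. We claim that every natural tensor $T$ of odd weight vanishes on $g_0$.

Let $G(r,x)$ be the matrix of $g_0$ in a product chart centred at a point of $\Sigma$. It has no mixed entries and is an even polynomial in $r$. So the matrix of $g_0$ in the chart $(r,-x)$ is
$$G(r,-x)=G(-r,-x).$$
This change of chart therefore multiplies each monomial of degree $m$ at the origin by $(-1)^m$. It multiplies the components of a $p$-tensor on $\Sigma$ by $(-1)^p$. Since $p-m=w$ is odd, $T(g_0)=0$.

By (1), $g=g_0+r^nu/n!$ with $u|_\Sigma=\mathrm{DN}$. A tensor of degree less than $n$ takes the same value on $g$ and $g_0$, which gives the first assertion. The second follows from (a), because $3-d$ is odd. ∎

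Any PE compactification $g$ is conformal to the geodesic one with the same $\bar g$, by a factor equal to $1$ on $\Sigma$. Hence
$$T(g)=c(T)\,\mathrm{DN}\qquad\text{for every PE invariant }T\in\mathcal N. \tag{2}$$
For parts 1–3, it remains to show that $F$ is a PE invariant and to compute $c(E)$ and $c(F)$.

## 3. The objects in the statement

We recall standard tractor calculus [BEG, GP1], in the conventions of [BGKW].

**Frames.** A metric $g$ splits the tractor bundle by means of $X,Z_a,Y$, which have weights $1,1,-1$. Their nonzero inner products are $X\cdot Y=1$ and $Z_a\cdot Z_b=g_{ab}$. The tractor connection is
$$\nabla_aX=Z_a,\qquad \nabla_aZ_b=-P_{ab}X-g_{ab}Y,\qquad \nabla_aY=P_a{}^bZ_b. \tag{3}$$
The normal tractor $N=Z_\nu-HX$ is conformally invariant. Its orthogonal complement is the tractor bundle of $\Sigma$, which is split by
$$X,\qquad Z_i,\qquad \bar Y=Y+HN+\tfrac12H^2X .$$
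Under $g\mapsto\Omega^2g$, with $\Upsilon=d\log\Omega$, these weighted sections change by
$$X\mapsto X,\qquad Z_i\mapsto Z_i+\Upsilon_iX,\qquad \bar Y\mapsto\bar Y-\Upsilon^iZ_i-\tfrac12\Upsilon^i\Upsilon_iX. \tag{4}$$
On tractors, $\mathring\top$ means restriction to $N^\perp$ followed by removal of traces.

**The $W$-tractor.** This is a conformally invariant $4$-linear form on tractors, of weight $-2$. It is trace-free, has the symmetries of a curvature tensor, and is annihilated by $X$. Its remaining components are
$$\mathcal W(Z_a,Z_b,Z_c,Z_e)=W_{abce},\quad \mathcal W(Z_a,Z_b,Z_c,Y)=C_{abc},\quad \mathcal W(Z_a,Y,Z_b,Y)=\frac{B_{ab}}{d-4}. \tag{5}$$
For a boundary tractor $S$ with curvature symmetries, call $S(Z_i,\bar Y,Z_j,\bar Y)$ its *bottom component*. If all components not related to it by the symmetries vanish, then $\bar q^*S$ is the bottom component.

**The operator.** We need only two properties of $\delta$.

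**(D1)** It is a natural, conformally invariant linear differential operator. It takes tractors of weight $-2$ to tractors of the same type and of weight $-2-\ell=2-n$ along $\Sigma$.

**(D2)** On the Euclidean half-space $\{r\ge0\}$, there is a constant $\kappa\ne0$ with $\delta(r^\ell U/\ell!)=\kappa\,U|_\Sigma$ for all smooth $U$.

For $d=6$, both hold for the conformal Robin operator $\delta_R=\nabla_\nu-wH$ at $w=-2$, with $\kappa=1$.

For $d\ge8$, the operator is defined in [GP2, Theorem 4.16] and [B1, Theorem 3.4]. It is the value at $w=-2$ of a family of natural conformally invariant operators on tractors of weight $w$. The family is polynomial in $w$, preserves the tractor type, and lowers the weight by $\ell$, which gives (D1). Up to an immaterial nonzero normalization, its defining equation has the form
$$(2w+4)\,\delta=N^{A_1}\cdots N^{A_{\ell-1}}\,\delta_R\,D_{A_1}\cdots D_{A_{\ell-1}}+(\text{terms containing }\mathcal W),$$
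where $D$ is the Thomas operator.

We check (D2) directly. On the half-space $\mathcal W=0$, and $N$ extends to the parallel tractor $I=rY+Z_{\partial_r}$. So the right side is $\partial_r(I\cdot D)^{\ell-1}$, where $I\cdot D=(d+2w'-2)\partial_r-r\Delta$ on weight $w'$. We have
$$I\cdot D\,(r^jU)=j(d+2w'-1-j)\,r^{j-1}U+O(r^j).$$
Apply this with $(j,w')=(\ell-i,w-i)$ for $i=0,\dots,\ell-2$. It shows that the right side sends $r^\ell U/\ell!$ to $\prod_{i=0}^{\ell-2}(2w+4-i)\,U|_\Sigma$. Dividing by $2w+4$ and setting $w=-2$ gives $\kappa=-(\ell-2)!\neq0$.

## 4. Proof of parts 1–3

For an arbitrary metric $g$, put
$$S=\mathring\top\delta\mathcal W,\qquad F_{ij}=S(Z_i,\bar Y,Z_j,\bar Y).$$

**$F$ is a PE invariant.** Consider a component of $S$ with $\alpha$ arguments $X$, $p$ arguments $Z$ and $\beta$ arguments $\bar Y$, where $\alpha+p+\beta=4$. By (D1) it is a natural tensor of rank $p$, with
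$$\text{weight}=(2-n)+\alpha+p-\beta=6-n-2\beta,\qquad \text{degree}=n-2+\beta-\alpha .$$
The weight is always odd. Skew-symmetry allows only $\beta\le2$. So the degree is less than $n$ unless $\beta=2$ and $\alpha=0$, which is the bottom component $F$. Since $S$ is trace-free and has curvature symmetries, $F$ is trace-free and symmetric. Thus $F\in\mathcal N$.

By Lemma (b), all the other components vanish in a geodesic PE compactification. The tractor $S$ is conformally invariant, and (4) changes each component only by components with smaller $\beta-\alpha$. Hence the other components vanish in every PE compactification, and $F=\bar q^*S$ is a PE invariant.

**The constants.** On the half-space take
$$g_\epsilon=dr^2+|dx|^2+\epsilon\,\frac{r^n}{n!}\,u,$$
where $u\neq0$ is constant, symmetric, tangential and trace-free. Let a dot denote $d/d\epsilon$ at $\epsilon=0$. By Lemma (a), $\dot T=c(T)u$ for every $T\in\mathcal N$.

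The tensor $\dot g$ is trace-free and divergence-free, so the linearized Ricci tensor is $-\frac12\Delta\dot g$. Therefore
$$\dot P=-\frac{\Delta\dot g}{2(d-2)},\qquad \dot B=\Delta\dot P=-\frac1{2(d-2)}\,\frac{r^\ell}{\ell!}\,u .$$
The tensors $\dot W$ and $\dot C$ involve at most three derivatives of $\dot g$, so they are $O(r^{\ell+1})$. By (5), $\dot{\mathcal W}=r^\ell U/\ell!$, where $U|_\Sigma$ is tangential and trace-free and has only the bottom component $-u/\big(2(d-2)(d-4)\big)$.

Both $B$ and $\mathcal W$ vanish at $\epsilon=0$. So in computing $\dot E$ and $\dot F$ we may use the Euclidean operators, frames and projections. With (D2) this gives
$$c(E)=-\frac1{2(d-2)},\qquad c(F)=-\frac{\kappa}{2(d-2)(d-4)}\ne0 .$$

**Conclusion.** Part 1 is (2) applied to $F$. Part 2 follows from Lemma (a), since $c(F)\neq0$ and $c\big(F-\frac\kappa{d-4}E\big)=0$. For part 3, equation (2) gives $T=\frac{c(T)}{c(F)}F$ on PE compactifications. By Lemma (a), $c(T)\ne0$ exactly when $T$ has transverse order $n=d-1$. ∎

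*Remark.* One may require a formula to be homogeneous, or independent of $s$, only on PE compactifications. This gives nothing new. Its parts of other weights vanish on these metrics, by constant rescaling, and can be discarded. Also, Section 2 only compares charts whose coordinates $x^0$ are constant multiples of one another, and these have the same $s/|ds|_g$.

## 5. Proof of part 4

Let $d=6$, and let $g=s^2g^+$ be any PE compactification. The scale tractor $I$ of $g^+$ is parallel and equals $N$ on $\Sigma$ [Go]. In the interior scale $g^+$ we have $C=B=0$, and $I$ is a combination of $X$ and $Y$. By (5) and continuity, $I$ annihilates $\mathcal W$ on all of $M$.

Consequently $Z_\nu=N+HX$ annihilates $\mathcal W$ on $\Sigma$. Together with $\nabla_iN=0$ and (3), this gives
$$W_{\nu abc}=0,\qquad C_{\nu ab}=0,\qquad \nabla_i\nu_j=H\bar g_{ij},\qquad P_{\nu i}=-\bar\nabla_iH\qquad\text{on }\Sigma. \tag{6}$$

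Differentiating $\mathcal W(I,\cdot,\cdot,\cdot)=0$ and $\mathcal W(X,\cdot,\cdot,\cdot)=0$ shows that $N$ and $X$ annihilate the trace-free tractor $\delta_R\mathcal W=(\nabla_\nu+2H)\mathcal W$. In computing $F$ we may therefore omit $\mathring\top$ and replace $\bar Y$ by $Y$. By (3), (5) and (6),
$$2F_{ij}=(\nabla_\nu+2H)B_{ij}-2P_\nu{}^c(C_{icj}+C_{jci})=(\nabla_\nu+2H)B_{ij}-4C_{k(ij)}\bar\nabla^kH. \tag{7}$$

It remains to compare $C$ with $\bar C$. By (6), the tangential part of $W$ is trace-free, so the Gauss equation gives $\bar P_{ij}=P_{ij}+\frac12H^2\bar g_{ij}$. Differentiating along $\Sigma$ and using (6) again,
$$\bar\nabla_k\bar P_{ij}=\nabla_kP_{ij}+H\big(\bar g_{ki}\bar\nabla_jH+\bar g_{kj}\bar\nabla_iH+\bar g_{ij}\bar\nabla_kH\big).$$
The last term is totally symmetric, so $\bar C_{kij}=C_{kij}$. Since $F$ and $\bar C$ are trace-free, (7) is the stated formula. ∎

## 6. Proof of part 5

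After pulling back by diffeomorphisms that fix $\Sigma$, we may assume that $g_t^+=r^{-2}(dr^2+h_t(r))$ on a fixed collar. The renormalized volume is the constant term in the expansion of $\mathrm{Vol}\{r>\varepsilon\}$ as $\varepsilon\to0$. Dots now denote $\partial_t$, and we put $\gamma=\dot g^+$.

The scalar curvature is fixed and $\mathrm{Ric}=-ng^+$. So the linearized scalar curvature equation, taken with respect to $g^+$, is
$$n\operatorname{tr}\gamma=\operatorname{div}(d\operatorname{tr}\gamma-\operatorname{div}\gamma).$$
The outward unit normal of $\{r>\varepsilon\}$ is $\xi=-r\partial_r$. It satisfies $\gamma(\xi,\cdot)=0$ and $\nabla\xi^\flat=r^{-2}(h-\frac r2h')$. Hence $(\operatorname{div}\gamma)(\xi)=-\langle\dot h,h-\frac r2h'\rangle_h$, and the divergence theorem gives
$$\frac d{dt}\mathrm{Vol}\{r>\varepsilon\}=\frac12\int_{r>\varepsilon}\operatorname{tr}\gamma\;dv_{g^+}=\frac{\varepsilon^{-n}}{2n}\int_\Sigma\Big[(1-r\partial_r)\operatorname{tr}_h\dot h-\tfrac12\langle\dot h,rh'\rangle_h\Big]dv_h\,\Big|_{r=\varepsilon}.$$

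We need the coefficient of the odd power $r^n$ in the last integral. By (1), $\log\det h$ has no odd terms through order $n$. The same is then true of $dv_h$ and of $\operatorname{tr}_h\dot h=\partial_t\log\det h$. Moreover $rh'=O(r^2)$, and its first odd term is $nr^n\mathrm{DN}/n!$. So the required coefficient is
$$-\frac n{2\,n!}\int_\Sigma\langle\partial_t\bar g,\mathrm{DN}\rangle\,dv_{\bar g}.$$
Dividing by $2n$ proves part 5 and completes the proof of the theorem. ∎
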